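\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bE}{\mbox{\boldmath $E$}}
\newcommand{\calE}{{\cal E}}
\newcommand{\calR}{{\cal R}}
\newcommand{\calT}{{\cal T}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}

\begin{document}
\title{On Optimum Sequential Modulation--Estimation With Feedback and the Anytime Capacity of Discrete Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real parameter is conveyed over a discrete memoryless channel (DMC) with noiseless feedback, by a modulator that does not know when the observation will end. We determine the best exponential decay rate of every moment of the estimation error, for every DMC. The answer is a single--letter formula. It combines a Chernoff--type exponent of three input letters with a family of exponents that interpolates between binary hypothesis testing and Gallager's function. The optimum can be approached even when the digits of the parameter reach the transmitter gradually. Consequently, the same formula gives the feedback anytime capacity of every DMC, and the threshold for moment stabilization of an unstable scalar plant across it. We show that Sahai's focusing bound is attained on every DMC at sufficiently high rates, and we exhibit symmetric channels on which the mean square error exponent falls strictly below it. The result extends to parameter vectors of any dimension.\\

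\noindent
{\bf Index Terms:} Parameter estimation, modulation, feedback, large deviations, error exponents, anytime capacity, focusing bound, stabilization.
\end{abstract}

\section{Introduction}

How fast can the error in estimating a parameter $U$ decay, when both the modulator and the estimator may be optimized? Merhav \cite{M12} showed that if only errors larger than a single threshold $e^{-nR}$ are counted, the answer is the reliability function of the channel. He left two questions open: the best exponent of the mean square error (MSE), and whether one modulator can serve all thresholds. The questions are related, since a moment of the error involves all thresholds at once.

For the Gaussian channel with unlimited bandwidth, the exponent of $\bE|\hat U-U|^\alpha$, $\alpha\ge2$, had in fact been found by Burnashev \cite{B85} (see the account in \cite{WM17}). For DMC's \cite{M14} and band--limited Gaussian channels \cite{WM17}, the published upper and lower bounds generally do not meet.

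Suppose now that the transmitter sees the past channel outputs. The classical schemes for this setting \cite{H63}, \cite{SK66} are parameter modulators, and they are {\it sequential}: the same modulator runs indefinitely, and the receiver may stop at any time. Versions of Horstein's scheme are known to converge exponentially \cite{BZ74}, \cite{WFH13}, but these results do not identify the best exponent.

This exponent is also a basic quantity in control. Sahai and Mitter \cite{SM06} showed that moment stabilization of an unstable plant across a channel is governed by the {\it anytime capacity}, the highest rate at which a bit stream can be sent with a prescribed exponent of error probability versus delay. Sahai \cite{S08}, \cite{S06} proved an upper bound, the {\it focusing bound}, which for symmetric channels is the curve $(E_0(\alpha)/\alpha,E_0(\alpha))$, $E_0$ being Gallager's function. He attained this curve for erasure channels and for channels with positive zero--error capacity. For other channels, his schemes and those of \cite{SJV04} leave a gap. To our knowledge, no formula for a general DMC has been available.

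In this paper, we find the optimum sequential exponent of $\bE|\hat U-U|^\alpha$ for every DMC and every $\alpha>0$ (Section 2). In Section 3, we deduce the anytime capacity and the stabilization threshold, and we examine when the exponent equals $E_0(\alpha)$. Section 4 treats parameter vectors and other priors, and comments on the case of a known observation time, which we do not solve in general.

Several ingredients come from earlier work. (i) Partitioning messages by their tilted likelihoods is due to Zigangirov \cite{Z70} and D'yachkov \cite{D75}. (ii) The role of three competing messages in feedback coding was discovered by Berlekamp \cite{B64}. (iii) Reserving an input letter to signal an earlier error is a familiar device; see, e.g., \cite{BNZ09}. (iv) Smoothing a maximum by a concave regularizer is standard in online learning \cite{CL06}. (v) The bound by $E_0(\alpha)$ is in the spirit of \cite{A96}, \cite{S08}, \cite{M14}. What is new here is the formula, a converse that extracts its free parameter from the optimum cost function, and a scheme that matches this converse.

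\section{Problem Formulation and the Basic Result}

Let $W(y|x)$ be a DMC with finite alphabets $\calX$ and $\calY$. Zero transition probabilities are allowed. Let $U$ be uniform on $[0,1)$. A {\it sequential system} consists of measurable maps $X_t=x_t(U,Y^{t-1})$, $t\ge1$, and estimators $\hat U_n=\hat u_n(Y^n)$, $n\ge0$. We write $W^n(y^n|u)=\prod_{t\le n}W(y_t|x_t(u,y^{t-1}))$. For $\alpha>0$, define
\begin{equation}
\calE^*(\alpha)=\sup\liminf_{n\to\infty}\left[-\frac1n\ln\bE|\hat U_n-U|^\alpha\right],
\end{equation}
where the supremum is over all sequential systems. Common randomness does not change $\calE^*(\alpha)$: if $\sum_ne^{n\Lambda}\bE|\hat U_n-U|^\alpha$ is finite on average, it is finite for some realization.

For an input distribution $P$ and $\rho\ge0$, let
$$W_{P,\rho}(y)=\Big[\sum_xP(x)W(y|x)^{1/(1+\rho)}\Big]^{1+\rho}.$$
With the conventions $0^0=1$ and $-\ln0=\infty$, define
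\begin{eqnarray}
G(a,\rho)&=&\max_{x,P}\Big\{-\ln\sum_yW_{P,\rho}(y)^aW(y|x)^{1-a}\Big\},\\
H(a_1,a_2)&=&\max_{x,x',x''}\Big\{-\ln\sum_yW(y|x)^{a_1}W(y|x')^{a_2}W(y|x'')^{1-a_1-a_2}\Big\}.
\end{eqnarray}
Thus $G(1,\rho)=E_0(\rho)$ is Gallager's function \cite{G68}. The power mean $W_{P,\rho}(y)$ is non--increasing and log--convex in $\rho$, so $G$ is non--decreasing in $\rho$. For $\rho=0$, the sum is concave in $P$, so $G(a,0)=H(a,0)$.

For $0<c<1$, let
$$\rho_c(a)=\frac{\alpha(a-c)}{a(1-c)},\qquad \calT_c=\{(a_1,a_2):~0\le a_1,a_2\le c\le a_1+a_2\le1\}.$$
As $a$ goes from $c$ to $1$, $\rho_c(a)$ increases from $0$ to $\alpha$. Our basic result is that $\calE^*(\alpha)$ equals
\begin{equation}
\label{formula}
\calE(\alpha)=\sup_{0<c<1}\min\Big\{\inf_{(a_1,a_2)\in\calT_c}H(a_1,a_2),~\inf_{c\le a\le1}G(a,\rho_c(a))\Big\}.
\end{equation}

To interpret (\ref{formula}), think of the receiver as focusing on an interval. The transmitter either refines the position of $U$ inside this interval, using a code with distribution $P$, or reports that the interval is wrong, using a letter $x$. The function $G$ measures how well both tasks can be performed together, with weights $a$ and $1-a$. The function $H$ measures how well a tie between two sub--intervals can be broken while the whole interval is still in doubt. The number $c$ is the weight of the favored hypothesis in a binary test, and the same $c$ must serve both purposes.

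We begin with the converse.

\begin{theorem}
For every DMC and every $\alpha>0$, $\calE^*(\alpha)\le\calE(\alpha)$.
\end{theorem}

\noindent{\it Proof.}
Fix $0<\Lambda<\calE^*(\alpha)$. By a {\it density} we mean a bounded measurable function $f\ge0$ on the real line, with bounded support and mass $m(f)=\int f>0$. Its {\it resolution} is
$$r(f)=\max\{0,\ln(\|f\|_\infty/m(f))\}.$$
Define
$$J(f)=\inf\sum_{n\ge0}e^{n\Lambda}\int f(u)\,\bE\{|\hat U_n-u|^\alpha\,|\,U=u\}\,\mbox{d}u,$$
where the infimum is over sequential systems for a real parameter. The functional $J$ is monotone and positively homogeneous. It is finite, by the choice of $\Lambda$ and an affine change of variable. Conditioning on the first $N$ outputs gives
\begin{equation}
\label{dp}
\inf\sum_{y^N}J\big(fW^N(y^N|\cdot)\big)\le e^{-N\Lambda}J(f),
\end{equation}
where the infimum is over modulators for $N$ channel uses.

An interval of radius $m(f)/(4\|f\|_\infty)$ contains at most half the mass of $f$. Hence
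\begin{equation}
\label{fine}
J(f)\ge\inf_v\int f(u)|u-v|^\alpha\mbox{d}u\ge\tfrac12\,4^{-\alpha}m(f)e^{-\alpha r(f)}.
\end{equation}
Call $(f,g)$ a {\it pair} if the supports of these densities are at distance at least $1$ and $m(f)\ge m(g)$. Every estimate is at distance at least $1/2$ from one of the supports, so
\begin{equation}
\label{coarse}
J(f+g)\ge2^{-\alpha}m(g).
\end{equation}

\noindent{\it Step 1: the choice of $c$.}
For $0\le a\le1$, let
$$\Gamma_a(f,g)=\ln J(f+g)-a\ln m(f)-(1-a)\ln m(g),$$
and let $\sigma^*(a)$ be the infimum of all $\sigma\ge0$ for which $\Gamma_a(f,g)+\sigma r(f)$ is bounded below over all pairs. The set of such points $(a,\sigma)$ is convex. It contains $(0,0)$ by (\ref{coarse}) and $(1,\alpha)$ by (\ref{fine}). Also, $\Gamma_a$ is non--increasing in $a$. Thus $\sigma^*$ is convex and non--decreasing. Put $c=\sup\{a:\sigma^*(a)=0\}\in[0,1]$. Then
\begin{equation}
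\label{sigma}
\sigma^*(a)=0~~\mbox{for }a<c,\qquad 0<\sigma^*(a)\le a\rho_c(a)~~\mbox{for }a>c,
\end{equation}
where $\rho_c(a)=\alpha$ if $c=0$.\\

\noindent{\it Step 2: $G(a,\rho_c(a))\ge\Lambda$ for $c<a<1$, and $E_0(\alpha)\ge\Lambda$.}
Fix $a\in(c,1)$, $\rho>\rho_c(a)$ and an integer $N$. Let $\phi(r)=a\rho\max\{0,r-r_0\}$, where $r_0\ge 0$. By (\ref{sigma}), the infimum of $\Gamma_a(f,g)+\phi(r(f))$ over pairs is finite. It tends to $-\infty$ as $r_0\to\infty$, because $\Gamma_a$ itself is unbounded below. Choose a pair $(f,g)$ within $1$ of this infimum, and put $\eta=m(g)/m(f)$. By (\ref{coarse}), $\Gamma_a(f,g)\ge a\ln\eta-\alpha\ln2$, so $\eta\to0$ as $r_0\to\infty$.

Choose a modulator for which the sum in (\ref{dp}), for the density $f+g$, is at most $2e^{-N\Lambda}J(f+g)$. Let
$$A(y^t)=\left[\frac{\int f(u)W^t(y^t|u)^{1/(1+\rho)}\mbox{d}u}{m(f)}\right]^{1+\rho},\qquad B(y^t)=\frac{\int g(u)W^t(y^t|u)\mbox{d}u}{m(g)}.$$
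A further output $y$ multiplies $A$ by $W_{P,\rho}(y)$ and $B$ by $W_{P',0}(y)$, where $P$ and $P'$ depend only on $y^t$. The sum $\sum_yW_{P,\rho}(y)^aW_{P',0}(y)^{1-a}$ is concave in $P'$, so it is at least $e^{-G(a,\rho)}$. By induction,
\begin{equation}
\label{product}
\sum_{y^N}A(y^N)^aB(y^N)^{1-a}\ge e^{-NG(a,\rho)}.
\end{equation}

For a given $y^N$, the function $W^N(y^N|\cdot)$ takes at most $Q_N=(N+1)^{|\calX||\calY|}$ values. Hence one of its values $w$, taken on a set that carries a fraction $p$ of the mass of $f$, satisfies
\begin{equation}
\label{level}
p^{1+\rho}w\ge Q_N^{-(1+\rho)}A(y^N).
\end{equation}
Let $f'$ be the restriction of $wf$ to this set, and let $g'=gW^N(y^N|\cdot)$. If $pw\ge\eta$ and $B(y^N)>0$, then $(f',g')$ is a pair, with $m(f')=pw\,m(f)$ and $r(f')\le r(f)+\ln(1/p)$. The near--minimality of $(f,g)$ then gives
$$J(f'+g')\ge e^{-1}J(f+g)\,(p^{1+\rho}w)^aB(y^N)^{1-a}.$$
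For every other $y^N$, $(p^{1+\rho}w)^aB(y^N)^{1-a}\le\eta^a$. Summing over $y^N$ and using (\ref{product}) and (\ref{level}),
$$Q_N^{-a(1+\rho)}e^{-NG(a,\rho)}\le2e^{1-N\Lambda}+|\calY|^N\eta^a.$$
Let $r_0\to\infty$, then $N\to\infty$, and finally $\rho\downarrow\rho_c(a)$. This proves the first assertion.

For the second, use (\ref{product}) and (\ref{level}) with $a=1$, $\rho=\alpha$ and $f$ the uniform density on $[0,1)$; here $g$ plays no role. Applying the second inequality of (\ref{fine}) to each $f'$, we find that every system satisfies
\begin{equation}
\label{e0}
\bE|\hat U_N-U|^\alpha\ge\tfrac12\,4^{-\alpha}Q_N^{-(1+\alpha)}e^{-NE_0(\alpha)}.
\end{equation}

\noindent{\it Step 3: $H(a_1,a_2)\ge\Lambda$ whenever $0<a_1,a_2<c<a_1+a_2<1$.}
Put $a=a_1+a_2$, and fix $\epsilon>0$ with $2\epsilon<\sigma^*(a)$ and $a+\epsilon<1$. For $0<\tau\le1$, call $(f_1,f_2,g)$ a {\it $\tau$--triple} if the supports of $f_1$ and $f_2$ are at distance at least $\tau$ from each other and at least $1$ from that of $g$, and $\max_im(f_i)\ge m(g)$. Consider
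$$\Gamma=\ln J(f_1+f_2+g)-\sum_{i=1}^2\big[a_i\ln m(f_i)-\epsilon r(f_i)\big]-(1-a)\ln m(g).$$

For fixed $\tau$, $\Gamma$ is bounded below. To see this, suppose that $m(f_1)\ge m(f_2)$; the other case is symmetric. Since $\sigma^*(a_1)=0$, there is a constant $C_\tau$ such that
$$\ln J(f_1+f_2+g)\ge a_1\ln m(f_1)+(1-a_1)\ln m(h)-\epsilon r(f_1)-C_\tau$$
both for $h=g$ and for $h=f_2$. In the second case we first dilate the line by $1/\tau$, preserving masses. This multiplies $J$ by $\tau^{-\alpha}$ and does not increase $r$. Averaging the two inequalities, with weights $(1-a)/(1-a_1)$ and $a_2/(1-a_1)$, gives $\Gamma\ge-C_\tau$.

On the other hand, $\inf\Gamma\to-\infty$ as $\tau\to0$. Indeed, there are pairs for which $\Gamma_a(f,g)+2\epsilon r(f)$ is arbitrarily negative, and then $m(f)\ge3m(g)$ by (\ref{coarse}). Let $f_1$ and $f_2$ be the leftmost and rightmost thirds of $f$ by mass. Then $(f_1,f_2,g)$ is a $\tau$--triple for all small $\tau$, and $\Gamma\le\Gamma_a(f,g)+2\epsilon r(f)+2\ln3$.

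Choose a $\tau$--triple within $\tau$ of the infimum, and put $\eta=m(g)/\max_im(f_i)$. By (\ref{coarse}), $\Gamma\ge a\ln\eta-\alpha\ln2$, so $\eta\to0$ as $\tau\to0$. Use (\ref{dp}) with $N=1$, allowing an extra factor $e^\tau$. An output $y$ multiplies the three masses by $p_1(y),p_2(y),p_3(y)$, where each $p_i$ is a mixture of rows of $W$. It increases $r(f_i)$ by at most $\ln(1/p_i(y))$. The result is again a $\tau$--triple if $p_1(y),p_2(y)\ge\eta$ and $p_3(y)>0$. As in Step 2,
$$\sum_yp_1(y)^{a_1+\epsilon}p_2(y)^{a_2+\epsilon}p_3(y)^{1-a}\le e^{2\tau-\Lambda}+|\calY|\eta^{\min\{a_1,a_2\}}.$$
The left side is concave in each $p_i$ separately, so the inequality also holds for some three rows of $W$. Letting $\tau\to0$ and then $\epsilon\to0$ proves the assertion.

Steps 2 and 3 give the inequalities required by (\ref{formula}), except at boundary points and when $c\in\{0,1\}$. These cases are treated in Appendix A. Hence $\calE(\alpha)\ge\Lambda$. $\Box$\\

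For the direct part, we prove a stronger statement. Say that a system is {\it causal at rate $R$} if $X_t$ depends on $U$ only through its first $\lfloor tR/\ln2\rfloor$ bits.

\begin{theorem}
For every DMC, every $\alpha>0$ and every $0<R<\calE(\alpha)/\alpha$, there exist $\beta>\alpha$, $C<\infty$, and a sequential system with common randomness, causal at rate $R$, such that for all $n$ and $i$,
\begin{equation}
\label{anytime}
\Pr\{\mbox{\rm the first $i$ bits of $\hat U_n$ and $U$ are not all equal}\}\le Ce^{-\beta(nR-i\ln2)}.
\end{equation}
Consequently,
\begin{equation}
\calE^*(\alpha)=\calE(\alpha).
\end{equation}
\end{theorem}

Fix $\Lambda$ with $\alpha R<\Lambda<\calE(\alpha)$, and a value of $c$ for which the minimum in (\ref{formula}) exceeds $\Lambda$. We first remove the zeros of $W$. Computed with the matrix $W+\eta$, $\eta>0$, the functions $G$ and $H$ are continuous, and they increase to their original values as $\eta\downarrow0$. By compactness, for some $\eta<1$ they exceed $\Lambda$ at all the points that appear in (\ref{formula}) for this $c$. Using common randomness, replace each output by a uniform letter with probability $\eta$. The resulting channel has positive entries and is dominated by $W+\eta$. We may therefore assume that $W(y|x)\ge e^{-L}$ for some finite $L$, and that
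\begin{equation}
\label{good}
H\ge\Lambda~~\mbox{on }\calT_c,\qquad G(a,\rho_c(a))\ge\Lambda~~\mbox{for }c\le a\le1.
\end{equation}
This is the only use of randomness in the proof.

The scheme is built from a procedure for $M$ messages with log--likelihoods $b=(b_1,\ldots,b_M)$, together with one ``outside'' message with log--likelihood $z$. When a message sends $x$ and $y$ is received, $\ln W(y|x)$ is added to its log--likelihood. Let
$$S_\rho(b)=(1+\rho)\ln\sum_ie^{b_i/(1+\rho)},$$
which is convex and non--decreasing in $\rho$. Write $S=S_\alpha$, and let $S'(b)$ be the value of $S$ after one largest entry of $b$ is deleted. Define
$$\Psi(b,z)=\max\{cS_0(b)+(1-c)z,~cS(b)+(1-c)S'(b)\}.$$

\begin{lemma}
Assume (\ref{good}) and $W\ge e^{-L}$. For every $\epsilon>0$ there is a constant $C_1$ such that for all $M\ge2$, $N\ge1$ and $(b,z)$, some feedback code of length $N$ satisfies
$$\sum_{y^N}\exp\Psi\big(b(y^N),z(y^N)\big)\le\exp\{\Psi(b,z)+C_1-N(\Lambda-\epsilon)\}.$$
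\end{lemma}

The proof is in Appendix B. It is essential that $C_1$ depends neither on $M$ nor on $N$.\\

\noindent{\it Proof of Theorem 2.}
Choose $\epsilon$ with $\alpha R<\Lambda-2\epsilon$. Let $C_2=(3+\alpha)\ln2$, and choose $N\ge(C_1+C_2)/\epsilon$. Put
$$\kappa=\alpha\ln M+2LN,\qquad\beta=\kappa/\ln M,$$
where $M$ is a power of two, so large that $\kappa\ge\ln2$ and $\beta R<\Lambda-2\epsilon$.\\

\noindent{\it Step 1: a potential function.}
A {\it cell} of depth $l$ is an $M$--adic sub--interval of $[0,1)$ of length $M^{-l}$. Given $y^n$, let $\mu(A)=\ln\int_AW^n(y^n|u)\mbox{d}u$. Let $S(A)$ and $S'(A)$ be the values of $S$ and $S'$ on the vector of log--masses of the $M$ children of $A$. For $A$ of depth $l$, define
$$T(A)=cS(A)+(1-c)S'(A)-(l+1)\kappa,\qquad\Theta=\sup_AT(A).$$
Since $S'(A)\le S(A)$ and $\mu(A)\le S(A)\le\mu(A)+\alpha\ln M$,
\begin{equation}
\label{T}
S'(A)-(l+1)\kappa\le T(A)\le\mu(A)-l\kappa-2LN.
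\end{equation}

Let $A_0\supset\cdots\supset A_l=A$ be the cells containing $A$. Define the {\it margin} of $A$ as
$$\gamma(A)=\mu(A)-\ln\sum_{j<l}\exp S(\mbox{log--masses of the $M-1$ siblings of }A_{j+1}),$$
with $\gamma(A_0)=\infty$. A margin changes by at most $L$ in one channel use. The sum is at least the mass outside $A$. Hence a cell of positive margin holds more than half the total mass, and such cells form a chain. Put
$$\Pi(A)=\max_{j<l}\big[c\mu(A)+(1-c)S'(A_j)-(j+1)\kappa\big].$$

Suppose that $\gamma(A)\ge0$. Then, for $j<l$, $A_{j+1}$ is a heaviest child of $A_j$, and $S'(A_j)\le\mu(A_{j+1})\le\mu(A)+\ln2$. It follows that $\mu(A)\le S(A_j)\le\mu(A)+(2+\alpha)\ln2$, and so
$$\Pi(A)\le\max_{j<l}T(A_j)\le\Pi(A)+(2+\alpha)\ln2.$$
A cell $B$ disjoint from $A$ lies in a sibling of some $A_{j+1}$. By (\ref{T}), $T(B)\le S'(A_j)-(j+1)\kappa\le T(A_j)$. Using (\ref{T}) also for the cells contained in $A$, we obtain
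\begin{equation}
\label{confirm}
\Pi(A)\le\Theta\le\max\{\Pi(A)+C_2,~\mu(A)-l\kappa\}.
\end{equation}

Suppose, in addition, that every child of $A$ has margin at most $2LN$, and let $A'$ be a heaviest child. For a cell $B$ strictly inside $A$, (\ref{T}) gives
$$e^{T(B)}\le e^{\mu(A')-2LN-(l+1)\kappa}\le\sum_{j\le l}e^{S'(A_j)-(l+1)\kappa}\le\sum_{j\le l}e^{T(A_j)-(l-j)\kappa}\le2\max_{j\le l}e^{T(A_j)}.$$
In this case, therefore,
\begin{equation}
\label{search}
\max\{\Pi(A),T(A)\}\le\Theta\le\max\{\Pi(A),T(A)\}+C_2.
\end{equation}

\noindent{\it Step 2: the modulator.}
Time is divided into epochs of length $N$. At time $kN$, the transmitter has the first $D_k=\lfloor kNR/\ln M\rfloor$ digits of $U$ in base $M$. Both terminals select the deepest cell $A$ of depth $l\le D_k$ with $\gamma(A)\ge LN$. Then $\gamma(A)\ge0$ throughout the epoch. All points outside $A$ will send a common input, so that each $S'(A_j)$, $j<l$, evolves as the log--likelihood of a single message. Let $\Theta_k$ be the potential at time $kN$.

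If $l<D_k$, the children of $A$ start with margins below $LN$, so (\ref{search}) holds throughout the epoch. Apply Lemma 1, with $b$ the log--masses of these children and
$$z=\max_{j<l}\Big[S'(A_j)+\frac{(l-j)\kappa}{1-c}\Big].$$
If $l=0$, take $z$ so negative that the first term of $\Psi$ is irrelevant during the epoch. In either case, $\max\{\Pi(A),T(A)\}=\Psi(b,z)-(l+1)\kappa$ throughout. Summing over the outputs of the epoch,
$$\sum e^{\Theta_{k+1}}\le e^{\Theta_k+C_1+C_2-N(\Lambda-\epsilon)}\le e^{\Theta_k-N(\Lambda-2\epsilon)}.$$

If $l=D_k$, the points of $A$ repeat a letter $x$ and the others repeat a letter $x'$, where $\sum_yW(y|x)^cW(y|x')^{1-c}\le e^{-\Lambda}$. Such letters exist because $(c,0)\in\calT_c$. By (\ref{confirm}),
$$\sum e^{\Theta_{k+1}}\le e^{\Theta_k+C_2-N\Lambda}+e^{-D_k\kappa}\Pr\{Y^{kN}=y^{kN}\}.$$

Thus $V_k=\sum_{y^{kN}}e^{\Theta_k}$ satisfies
$$V_{k+1}\le e^{-N(\Lambda-2\epsilon)}V_k+e^{\kappa-\beta RkN}.$$
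Since $V_0\le1$ and $\beta R<\Lambda-2\epsilon$, it follows that $V_k=O(e^{-\beta RkN})$.\\

\noindent{\it Step 3: the estimator.}
At a time $kN\le n<(k+1)N$, the receiver uses only $y^{kN}$. It obtains the digits of $\hat U_n$ by starting at $A_0$ and repeatedly passing to a heaviest child (the leftmost one in case of a tie). By (\ref{T}), the mass outside the resulting cell $A_l$ is at most
$$\sum_{j<l}e^{S'(A_j)}\le2e^{\Theta_k+l\kappa}.$$
The probability of an error in the first $l$ digits is therefore at most $2M^{\beta l}V_k$, which gives (\ref{anytime}). Finally, since $\beta>\alpha$,
$$\bE|\hat U_n-U|^\alpha\le\sum_{i\ge1}2^{-\alpha(i-1)}\min\{1,C2^{\beta i}e^{-\beta nR}\}=O(e^{-\alpha nR}).$$
Hence $\calE^*(\alpha)\ge\calE(\alpha)$, and Theorem 1 gives equality. $\Box$

\section{Discussion}

\subsection{Large Deviations at All Thresholds}

In terms of the criterion of \cite{M12}, our result says which straight lines of exponents a single sequential system can guarantee. A system and a constant $C$ such that
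$$\Pr\{|\hat U_n-U|>e^{-nr}\}\le Ce^{-n(\Lambda-\alpha r)}\qquad\mbox{for all }n\mbox{ and all }r\ge0$$
exist if $0<\Lambda<\calE(\alpha)$, by (\ref{anytime}) with $R=\Lambda/\alpha$. They do not exist if $\Lambda>\calE(\alpha)$, because integrating the tail would give $\bE|\hat U_n-U|^\alpha=O(ne^{-n\Lambda})$.

\subsection{Relation to Anytime Capacity and to Stabilization}

Suppose that independent fair bits reach the transmitter, the $i$--th at time $i\ln2/R$. The rate $R$ is achievable with {\it anytime reliability} $\Lambda>0$ if a single feedback code, possibly with common randomness, makes the probability of an error in the first $i$ bits at time $n$ at most $Ce^{-\Lambda(n-i\ln2/R)}$, for all $n$ and $i$. A shared random pad turns this into a guarantee for each fixed bit sequence.

Put $\alpha=\Lambda/R$. By Theorem 2, $(R,\Lambda)$ is achievable if $\Lambda<\calE(\alpha)$. Conversely, feeding such a code with the bits of $U$ gives $\bE|\hat U_n-U|^\alpha=O(ne^{-n\Lambda})$, so $\Lambda\le\calE(\alpha)$ by Theorem 1. Thus, {\it for every DMC, the feedback anytime capacity is given parametrically by}
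\begin{equation}
R=\frac{\calE(\alpha)}{\alpha},\qquad\Lambda=\calE(\alpha),\qquad\alpha>0.
\end{equation}
In particular, knowing all the digits of $U$ in advance does not improve the exponent.

Next, consider a scalar linear plant with gain $\lambda>1$ and bounded disturbances. Its observer communicates with the controller across $W$ and sees the channel outputs. Sahai and Mitter \cite{SM06} proved two implications. If the $\alpha$--th moment of the state can be bounded uniformly over time and over disturbance sequences, then every rate below $\ln\lambda$ is achievable with anytime reliability $\alpha\ln\lambda$. Conversely, a code with rate above $\ln\lambda$ and reliability above $\alpha\ln\lambda$ suffices for such stability. Hence {\it the plant can be stabilized in the $\alpha$--th moment if $\alpha\ln\lambda<\calE(\alpha)$, and it cannot if $\alpha\ln\lambda>\calE(\alpha)$.}

\subsection{Achievability of the Focusing Bound at High Rates}

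The term $a=1$ in (\ref{formula}) shows that $\calE(\alpha)\le E_0(\alpha)$. We claim that for every DMC,
\begin{equation}
\label{high}
\calE(\alpha)=E_0(\alpha)\qquad\mbox{whenever}\qquad E_0(\alpha)\le\tfrac12E_0(1).
\end{equation}
This covers all sufficiently small $\alpha$.

Take $c=1/2$. On $\calT_{1/2}$, the largest of the three weights is some $a\in[1/3,1/2]$. Giving the other two weights a common letter and using Jensen's inequality,
$$H(a_1,a_2)\ge H(a,0)\ge2aH(\tfrac12,0)\ge\tfrac23E_0(1).$$
The last step holds because $e^{-E_0(1)}$ is an average of Bhattacharyya coefficients.

Next, let $P$ achieve $E_0(\alpha)$, and write $a=(1+t)/2$ with $0\le t\le1$. Log--convexity in $\rho$ and H\"older's inequality give, for every $x$,
$$G(a,\rho_{1/2}(a))\ge tE_0(\alpha)-(1-t)\ln\sum_y\sqrt{W_{P,0}(y)W(y|x)}.$$
Average the last sum over $x$, using the distribution that achieves $E_0(1)$. By the Cauchy--Schwarz inequality, the average is at most $e^{-E_0(1)/2}$. Choosing the best $x$ proves (\ref{high}).

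\subsection{An Example With a Strictly Smaller Exponent}

The intermediate values of $a$ in (\ref{formula}) cannot be dropped, even for symmetric channels and the MSE. Let $\alpha=2$, and consider the $q$--ary symmetric channel with off--diagonal entries $q^{-4}$, where $q$ is large. The uniform input gives $E_0(2)\ge2\ln q-o(1)$. Three distinct letters and H\"older's inequality give $H\ge2\ln q-\ln3$ on $\calT_{1/2}$. Thus, the terms $H$ and $G(1,2)$ alone would allow an exponent of $2\ln q-O(1)$.

Now fix any $c$. At $a=c$, retaining only the output $y=x$ gives $G(c,0)\le4c\ln q+\ln2$. At $a=(1+c)/(3-c)$, we have $a(1+\rho)=1$ for $\rho=\rho_c(a)$, and so $W_{P,\rho}(y)^a\ge P(y)/2$. This gives $G(a,\rho)\le4(1-a)\ln q+\ln2$. Therefore
$$\calE(2)\le4\ln q\cdot\max_c\min\Big\{c,\frac{2(1-c)}{3-c}\Big\}+\ln2=(10-2\sqrt{17})\ln q+\ln2,$$
and $10-2\sqrt{17}\approx1.754<2$. On this channel, the limit is set by the need to refine the estimate and to listen for an error report simultaneously.

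\section{Extensions}

\subsection{The Multidimensional Case}

Let $U$ be uniform on $[0,1)^d$. The optimum sequential exponent of $\bE\|\hat U_n-U\|^\alpha$ is then $\calE(\alpha/d)$.

For the direct part, interleave the bits of the coordinates and apply Theorem 2 with $\alpha/d$ in place of $\alpha$. If the first $di$ bits are correct, the error is at most $\sqrt d\,2^{-i}$. Since $\beta d>\alpha$, summing over $i$ gives a moment of order $e^{-nR\alpha/d}$.

For the converse, a volume bound replaces the right side of (\ref{fine}) by a constant times $m(f)e^{-\alpha r(f)/d}$. In Step 3, the thirds of $f$ are taken along the first coordinate. The rest of the proof is unchanged.

By (\ref{high}), the MSE exponent of every DMC is therefore exactly $E_0(2/d)$ for all sufficiently large $d$.

\subsection{Other Priors and a Known Observation Time}

A prior density that is bounded away from zero and infinity on an interval changes all moments by bounded factors, so it has the same exponent.

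If the modulator may depend on the observation time $n$, then Theorem 2 and the bound (\ref{e0}) still apply. The optimum exponent then lies between $\calE(\alpha)$ and $E_0(\alpha)$, and it is determined whenever these agree, in particular under (\ref{high}). The remainder of the converse uses the fact that the system must perform well at all times. The exponent for a known observation time thus remains open for a general DMC, as does the exponent without feedback.

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

This appendix completes the proof of Theorem 1. Write $h(a)=H(a,0)=H(a,1-a)$. We have $G(a,\rho)\ge h(a)$. Letting two letters coincide shows that $H(a_1,a_2)$ is at least each of $h(a_1)$, $h(a_2)$ and $h(a_1+a_2)$.

First, we claim that
\begin{equation}
\label{edge}
h(a_1)\ge\Lambda\qquad\mbox{if }1-c<a_1<c.
\end{equation}
Put $a_2=1-a_1$ and repeat Step 3 with $g$ deleted and with supports at distance at least $1$. Then $\Gamma$ is bounded below, because $\sigma^*(a_1)=\sigma^*(a_2)=0$. There is no mass constraint to preserve, so the one--step argument applies to any near--minimizer and gives (\ref{edge}).

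{\it The case $0<c<1$.} The function $e^{-G}$ is continuous for $0<a<1$, so Step 2 covers all $a\in[c,1]$. In particular, $h(c)\ge\Lambda$. Step 3 and continuity cover all the points of $\calT_c$ whose three weights are positive. At the remaining points, $H$ equals $h(c)$, or $h(a_1)$ with $1-c\le a_1\le c$. These values are at least $\Lambda$ by (\ref{edge}) and the identity $h(1-c)=h(c)$.

{\it The case $c=1$.} By (\ref{edge}), $h\ge\Lambda$ on $(0,1)$. Together with $E_0(\alpha)\ge\Lambda$, this shows that the minimum in (\ref{formula}) is at least $\Lambda$ when its parameter is $1/2$.

{\it The case $c=0$.} Here $G(a,\alpha)\ge\Lambda$ for all $a\in(0,1]$. For a most probable letter $x'$ under $P$, we have $W_{P,\alpha}(y)\ge|\calX|^{-(1+\alpha)}W(y|x')$. Hence
$$h(a)\ge\Lambda-a(1+\alpha)\ln|\calX|.$$
Evaluate (\ref{formula}) at a small parameter $c'$. On $\calT_{c'}$, $H\ge h(a_1+a_2)\ge\Lambda-O(c')$. For $c'\le a\le\sqrt{c'}$, $G\ge h(a)\ge\Lambda-O(\sqrt{c'})$. For $a\ge\sqrt{c'}$, we have $\rho_{c'}(a)\ge t\alpha$ with $t=1-\sqrt{c'}$. Log--convexity and H\"older's inequality give $G(a,t\alpha)\ge tG(a,\alpha)\ge t\Lambda$. Letting $c'\to0$ yields $\calE(\alpha)\ge\Lambda$.

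\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

This appendix proves Lemma 1. We construct a function $F$ that stays within a constant of $\Psi$ and that contracts at every channel use.\\

\noindent{\it Step 1: smoothing.}
Let $\delta<c$ be small, with $\alpha/\delta$ an integer. Call the elements of $\calR=\{0,\delta,\ldots,\alpha\}$ {\it labels}. Let $a(\rho)$ be the inverse function of $\rho_c$. Its reciprocal,
$$\frac1{a(\rho)}=\frac1c-\frac{(1-c)\rho}{c\alpha},$$
is affine. Consider arrays $\nu(i,\rho)\ge0$, $1\le i\le M$, $\rho\in\calR$, subject to
\begin{equation}
\label{feasible}
\sum_{i,\rho}\frac{\nu(i,\rho)}{a(\rho)}=1.
\end{equation}
Denote the marginals by $\nu(i)$ and $\nu(\rho)$, and the total weight by $|\nu|$. Note that $c\le|\nu|\le1$. Let $\Phi(b,z)$ be the maximum over such arrays of
\begin{eqnarray}
\Omega(\nu)&=&\sum_{i,\rho}\nu(i,\rho)\big[b_i-(1+\rho)\ln\nu(i,\rho)\big]+(1-|\nu|)z\nonumber\\
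&&-\,\delta^{-3}\Big[\sum_i\nu(i)^2+\sum_\rho\nu(\rho)^2\Big]-\delta^{-6}\sum_\rho\nu(\rho)\rho^2.\label{omega}
\end{eqnarray}
The entropy term makes the maximizer unique and strictly positive. Hence $\Phi$ is differentiable, with $\partial\Phi/\partial b_i=\nu(i)$. With $e_i$ the $i$--th unit vector, define
\begin{equation}
\label{F}
F(b,z)=\min_{i,~t\ge0}\big[\Phi(b-te_i,z)+ct\big].
\end{equation}
The minimum is attained, since $\Phi(b-te_i,z)$ is bounded below in $t$ when $M\ge2$.

We show that $|F-\Psi|$ is bounded uniformly in $M$, $b$ and $z$. The second line of (\ref{omega}) is bounded in this sense. For given label marginals, the maximum of the first line is
$$\sum_\rho\frac{\nu(\rho)}{a(\rho)}\big[a(\rho)S_\rho(b)+(1-a(\rho))z\big]-\sum_\rho(1+\rho)\nu(\rho)\ln\nu(\rho),$$
and the last sum is also bounded. By the convexity of $S_\rho$ in $\rho$, the bracket is at most a convex combination of its values at $\rho=0$ and $\rho=\alpha$, with weight $a(\rho)\rho/\alpha$ on the latter. Therefore $\Phi$ is within a constant of
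$$\max\{cS_0(b)+(1-c)z,~S(b)\}.$$

For every $i$ and $t\ge 0$, we have $S_\rho(b-te_i)\ge S_\rho(b)-t$ and $S(b-te_i)\ge S'(b)$. This gives $F\ge\Psi-\mbox{const}$. For the reverse inequality, let $b_i$ be a largest entry and take $t=\max\{0,b_i-S'(b)\}$. Then
$$S_0(b-te_i)+t\le S_0(b)+\ln2,\qquad S(b-te_i)\le S'(b)+(1+\alpha)\ln2,\qquad t\le S(b)-S'(b),$$
so $F\le\Psi+\mbox{const}$.

Let $(i,t)$ attain (\ref{F}), and let $\nu$ be the maximizer at $(b-te_i,z)$. The first--order conditions in $t$ show that
\begin{equation}
\label{cap}
\mbox{either }\nu(j)=c\mbox{ for some }j,\qquad\mbox{or }\nu(j)\le c\mbox{ for all }j.
\end{equation}
After an output is received, we may keep the same $(i,t)$ to bound $F$ from above. It therefore suffices to prove the following: at any point where the maximizer satisfies (\ref{cap}), inputs can be assigned so that the increment $\Delta(y)$ of $\Phi$ obeys
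\begin{equation}
\label{goal}
\sum_ye^{\Delta(y)}\le e^{-\Lambda+o(1)}.
\end{equation}
Here and below, $o(1)$ tends to zero with $\delta$, uniformly in $M$, $b$ and $z$. Fixing a small $\delta$ and iterating $N$ times then proves the lemma, with $C_1=2\sup|F-\Psi|$.\\

\noindent{\it Step 2: the increment.}
Let message $i$ send $x_i$, and let the outside message send $x_0$. Let $\nu'$ be the maximizer after the output $y$, and write $\ell(x)=\ln W(y|x)\in[-L,0]$. Since $\nu$ is an interior maximizer on the hyperplane (\ref{feasible}),
\begin{equation}
\label{increment}
\Delta(y)=\sum_i\nu'(i)\ell(x_i)+(1-|\nu'|)\ell(x_0)-D,
\end{equation}
where, with $k(p',p)=p'\ln(p'/p)-p'+p\ge0$,
$$D=\sum_{i,\rho}(1+\rho)k\big(\nu'(i,\rho),\nu(i,\rho)\big)+\delta^{-3}\Big[\sum_i(\nu'(i)-\nu(i))^2+\sum_\rho(\nu'(\rho)-\nu(\rho))^2\Big].$$
Keeping the array $\nu$ shows that $\Delta(y)\ge-L$. Hence $D\le L$, whatever the inputs and the output are.\\

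\noindent{\it Step 3: groups whose weights barely move.}
Let $\bar\rho_i$ be the mean label of message $i$ under $\nu$. Move all the weight of each message to the one or two labels adjacent to $\bar\rho_i$, preserving this mean. This preserves (\ref{feasible}) and every $\nu(i)$. It changes the first line of (\ref{omega}) only through
$$-\sum_{i,\rho}(1+\rho)\nu(i,\rho)\ln\frac{\nu(i,\rho)}{\nu(i)},$$
which lies between $0$ and $(1+\alpha)\ln|\calR|$. The optimality of $\nu$ thus implies
$$\sum_{i,\rho}\nu(i,\rho)(\rho-\bar\rho_i)^2\le\frac{\delta^2}4+\delta^6\big[\delta^{-3}+(1+\alpha)\ln|\calR|\big]\le\delta^2$$
for small $\delta$.

Partition the real line into intervals of length $\sqrt\delta$. Call an entry $(i,\rho)$ {\it stray} if $\rho$ and $\bar\rho_i$ lie in different intervals. Under a uniformly random shift of the partition, this has probability at most $|\rho-\bar\rho_i|/\sqrt\delta$. By the Cauchy--Schwarz inequality, we can fix a shift for which the stray entries have $\nu$--weight $p\le\sqrt\delta$. By the log--sum inequality, their $\nu'$--weight $p'$ satisfies $k(p',p)\le L$. Hence $p'\le2(L+1)/\ln(1/\delta)=o(1)$.

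Call a message {\it heavy} if $\nu(i)>\delta$, and {\it light} otherwise. Divide the messages into {\it groups} as follows. Each heavy message is a group by itself. For each interval $I$ of the partition, the light messages with $\bar\rho_i\in I$ form one group. We claim that
\begin{equation}
\label{rigid}
\nu'(K)=\nu(K)+o(1)\qquad\mbox{for every union $K$ of groups.}
\end{equation}
There are $O(1/\delta)$ heavy messages and $O(1/\delta)$ labels. By $D\le L$ and the Cauchy--Schwarz inequality, the weight of any set of heavy messages, or of any set of labels, changes by $O(\delta)$. The entries of the messages whose mean labels lie in a given union of intervals coincide, apart from stray entries, with the entries whose labels lie in that union. Finally, $K$ differs from such a set of messages only by heavy messages. This proves (\ref{rigid}).\\

\noindent{\it Step 4: the choice of inputs.}
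Suppose first that some message has weight exactly $c$, or that all groups have weight at most $c$. Then there are disjoint unions of groups $K_1$ and $K_2$ whose weights $(a_1,a_2)$ lie in $\calT_c$. In the former case, take that message and the empty set. In the latter, add groups one at a time until their total first reaches $c$, which is possible because $|\nu|\ge c$. Let $K_2$ be the last group added and $K_1$ the union of its predecessors.

Let $x,x',x''$ attain $H(a_1,a_2)$. Assign $x$ to $K_1$, $x'$ to $K_2$, and $x''$ to all other messages, including the outside one. By (\ref{increment}) and (\ref{rigid}),
$$\Delta(y)\le a_1\ell(x)+a_2\ell(x')+(1-a_1-a_2)\ell(x'')+o(1),$$
and (\ref{goal}) follows from (\ref{good}).

Otherwise, by (\ref{cap}), some group $K$ of light messages has weight $a>c$. Let $I$ be its interval and let $\hat\rho=\inf(I\cap[0,\alpha])$. The non--stray entries of $K$ have labels in $[\hat\rho,\hat\rho+\sqrt\delta]$ and total weight $a-o(1)$. Hence (\ref{feasible}) gives $a\le a(\hat\rho)+o(1)$, that is,
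\begin{equation}
\label{price}
\hat\rho\ge\rho_c(a)-o(1).
\end{equation}

Let $(x,P)$ attain $G(a,\rho_c(a))$. Assign $x$ to all messages not in $K$, including the outside one. Each message in $K$ has weight at most $\delta$. We can therefore assign letters to these messages greedily, so that the $\nu$--weight $p(x')$ of the non--stray entries of $K$ that send $x'$ is $aP(x')+o(1)$, for every $x'$. Let $p'(x')$ be the corresponding $\nu'$--weight. By Step 3, $\sum_{x'}p'(x')=a+o(1)$.

Retain in $D$ only the terms $k(\cdot,\cdot)$ of these entries. The log--sum inequality, followed by Jensen's inequality, gives
\begin{eqnarray*}
\Delta(y)&\le&(1-a)\ell(x)+\sum_{x'}p'(x')\Big[\ell(x')-(1+\hat\rho)\ln\frac{p'(x')}{p(x')}\Big]+o(1)\\
&\le&(1-a)\ell(x)+a\ln W_{P,\hat\rho}(y)+o(1)\\
&\le&(1-a)\ell(x)+a\ln W_{P,\rho_c(a)}(y)+o(1).
\end{eqnarray*}
The last line uses (\ref{price}) and monotonicity in $\rho$. The errors are uniform because $a>c$ and $W\ge e^{-L}$. Now (\ref{goal}) follows from (\ref{good}), which completes the proof of Lemma 1. $\Box$

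\end{document}
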